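\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\tr}{\operatorname{tr}}

\title[Laws and nonsoluble length]{On finite groups whose Sylow subgroups satisfy a short law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a prime. The non-$p$-soluble length $\lambda_p(G)$ of a finite group $G$ is the least number of non-$p$-soluble factors in a normal series whose factors are $p$-soluble or direct products of nonabelian simple groups of order divisible by $p$. The nonsoluble length is $\lambda(G)=\lambda_2(G)$.

We prove that if a Sylow $p$-subgroup of $G$ satisfies a nontrivial law of length $\ell$, then $\lambda_p(G)\leq C\log\ell$ for an absolute constant $C$. This is best possible up to the value of $C$. It confirms a conjecture of Fumagalli, Leinen and Puglisi, and gives the exact order of growth in a problem of Khukhro and Shumyatsky. We also prove that the length of the shortest law of an iterated wreath product is at least exponential in the number of factors. As an application, if the values of a nontrivial word of length $\ell$ in $G$ are covered by $m$ cyclic subgroups, then $\lambda(G/\Delta)\leq C\log\ell$ for some normal subgroup $\Delta$ of $m$-bounded order.
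\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $w$ be a group word. When the values of $w$ in a group $G$ lie in a union of few cyclic subgroups, one expects the verbal subgroup $w(G)$ to be small. This was confirmed for the commutator by Fern\'andez-Alcober and Shumyatsky \cite{FS}, and for the lower central words by Cutolo and Nicotera \cite{CN}. Acciarri and Shumyatsky \cite{AS} imposed the same condition on the coprime commutators $\delta_j^*$ of a finite group, for $j\geq2$. There the conclusion describes the whole group: modulo a normal subgroup of bounded order, $G$ has Fitting height at most $j$. To reach a conclusion of this kind for an arbitrary word one has to understand $G/w(G)$. In other words, one has to know how the length parameters of a finite group depend on a law that it satisfies.

We recall the parameters in question. Let $p$ be a prime. Every finite group $G$ has a normal series in which each factor is either $p$-soluble or a direct product of nonabelian simple groups of order divisible by $p$. The least possible number of factors of the second kind is the \emph{non-$p$-soluble length} $\lambda_p(G)$. By the Feit--Thompson theorem $\lambda_2(G)$ is the \emph{nonsoluble length} $\lambda(G)$. Bounds for these numbers are used to reduce questions on finite and profinite groups to the soluble case, as in the Hall--Higman reduction of the restricted Burnside problem.

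Khukhro and Shumyatsky asked whether $\lambda_p(G)$ is bounded when the Sylow $p$-subgroups of $G$ lie in a given proper variety \cite[Problem 1.3]{KS}. They proved this for products of soluble varieties and varieties of finite exponent. Fumagalli, Leinen and Puglisi \cite{FLP2} answered the question for $p=2$. They showed that $\lambda(G)<\ell$ whenever $G$ satisfies a nontrivial law of length $\ell$, which settled a conjecture of Larsen. They observed that a logarithmic bound holds when the law is not a commutator word, and conjectured that $\lambda(G)=O(\log\ell)$ for all laws.

Our main result proves this conjecture. It requires the law to hold only in a Sylow subgroup, and the bound does not depend on the prime.

\begin{theorem}\label{mainthm}
Let $p$ be a prime and $G$ a finite group whose Sylow $p$-subgroups satisfy a nontrivial law of length $\ell$. Then
$$\lambda_p(G)\leq 3200\log_2\ell .$$
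In particular, every finite group $G$ with a nontrivial law of length $\ell$ satisfies $\lambda(G)\leq 3200\log_2\ell$.
\end{theorem}

We have not tried to optimize the constant, but the order of growth cannot be improved. Indeed, let $G$ be the iterated wreath product of $n$ copies of the alternating group of degree $\max(p,5)$. Then $\lambda_p(G)=n$. The Sylow $p$-subgroups of $G$ have derived length at most $n$, so they satisfy a law of length $4^n$. For $p=2$ the group $G$ itself satisfies $x^{30^n}=1$.

Theorem \ref{mainthm} yields the following counterpart of the results in \cite{AS} for an arbitrary word.

\begin{corollary}\label{covercor}
Let $w$ be a nontrivial word of length $\ell$, and let $G$ be a finite group in which the $w$-values are covered by $m$ cyclic subgroups. Then $G$ has a normal subgroup $\Delta$ of $m$-bounded order such that $\lambda(G/\Delta)\leq3200\log_2\ell$.
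\end{corollary}

The method of proof is most transparent for wreath products, and there it applies to soluble groups as well.

\begin{theorem}\label{wreaththm}
Let $W$ be an iterated permutational wreath product of $n\geq1$ nontrivial finite transitive groups. Then every nontrivial law of $W$ has length at least $2^{n/33}$.
\end{theorem}

This covers the Sylow $p$-subgroups of the symmetric groups of degree $p^n$. Ab\'ert's argument \cite{Ab} gives a lower bound that is linear in $n$, and we know of no better earlier bound.

Our approach follows the path that a word traces from a point of a permutation domain, and modifies the variables along an edge that is used only once. This idea is due to Ab\'ert \cite{Ab}. It was used for random elements in \cite{AV}, and it underlies \cite{FLP2}. Removing one self-intersection of the path at each level of the group gives linear bounds. The new ingredient is Lemma \ref{count}. It shows that the closed subpaths without such an edge are outweighed by shorter closed subpaths. As a result, a weighted count of \emph{all} self-intersections drops by a constant factor at each level.

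We do not obtain the analogue of Theorem \ref{mainthm} for the Fitting height of an arbitrary soluble group. See \cite{FLP3} for a linear bound in that setting.

All groups below are finite, apart from free groups, and they act on the right. Words are assumed to be reduced. A quantity is ``$m$-bounded'' if it is at most some function of $m$ alone. The classification of finite simple groups enters only through the Schreier conjecture.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Fix a prime $p$. We write $R_p(G)$ for the largest normal $p$-soluble subgroup of $G$, and $\Phi(G)$ for the Frattini subgroup. The following facts are elementary (see \cite[Section 2]{KS}). If $N$ is normal in $G$, then
$$\lambda_p(G/N)\leq\lambda_p(G)\leq\lambda_p(N)+\lambda_p(G/N).$$
In particular, factoring out a $p$-soluble normal subgroup does not change $\lambda_p$. The non-$p$-soluble length of a subdirect product is the maximum of the lengths of its factors.

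\begin{lemma}\label{socle}
Suppose that $G\neq1$ and $R_p(G)=1$. Let $T$ be the socle of $G$, and $K$ the kernel of the action of $G$ on the simple factors of $T$. Then $\lambda_p(G/T)=\lambda_p(G/K)=\lambda_p(G)-1$.
\end{lemma}
\begin{proof}
In any series as in the definition of $\lambda_p(G)$, the lowest nontrivial term is a product of nonabelian simple groups, and so lies in $T$. Hence $\lambda_p(G/T)\leq\lambda_p(G)-1$, and the opposite inequality is clear. Since $C_G(T)=1$, the Schreier conjecture shows that $K/T$ is soluble.
\end{proof}

\begin{lemma}\label{degree}
Let $G$ be a permutation group and $N$ a normal subgroup all of whose orbits have length at most $n$. Then $\lambda_p(G/N)\geq\lambda_p(G)-\log_2n$.
\end{lemma}
\begin{proof}
The group $N$ is a subdirect product of groups of degree at most $n$. So it is enough to show that a permutation group $X$ of degree $n$ satisfies $\lambda_p(X)\leq\log_2n$. Let $2^{v(X)}$ be the order of a Sylow $2$-subgroup of $X$. Since $v({\rm Sym}(n))<n$, it suffices to prove that $v(X)\geq2^d$ for every group $X$ with $d=\lambda_p(X)\geq1$.

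We may assume that $R_p(X)=1$. Let $t$ be the number of simple factors in the socle. Each has order divisible by $4$, so $v(X)\geq2t$. This settles the case $d=1$. If $d\geq2$, then by Lemma \ref{socle} the image of $X$ in ${\rm Sym}(t)$ has non-$p$-soluble length $d-1$. Induction gives $t>2^{d-1}$, as required.
\end{proof}

Call $G$ \emph{critical} if $\lambda_p(H)<\lambda_p(G)$ for every proper subgroup $H$. The next lemma is a version, for an arbitrary prime, of part of the reduction to rarefied groups in \cite{FLP1}.

\begin{lemma}\label{critical}
Let $G\neq1$ be critical and put $R=R_p(G)$. Then $R=\Phi(G)$, the group $G/R$ has a unique minimal normal subgroup, and all quotients of $G$ are critical.
\end{lemma}
\begin{proof}
A normal subgroup $N\not\leq\Phi(G)$ has a proper supplement, and therefore $\lambda_p(G/N)<\lambda_p(G)$. It follows that $R=\Phi(G)$. It also follows that $G/R$ is not a subdirect product of two of its proper quotients. So $G/R$ has a unique minimal normal subgroup $T/R$, which has trivial centralizer.

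If $T\leq H\leq G$, then $H/R$ has trivial $p$-soluble radical and socle $T/R$. Thus $\lambda_p(H)=\lambda_p(H/T)+1$ by Lemma \ref{socle}. This shows that $G/T$ is critical.

Now let $N$ be any normal subgroup. Passing between a group and its quotient by a normal subgroup contained in the Frattini subgroup does not affect criticality. Hence $G/R$ is critical, and $G/N$ is critical if and only if $G/NR$ is. Either $NR=R$, or $G/NR$ is a quotient of $G/T$. The result follows by induction on $|G|$.
\end{proof}

We turn to fixed points. Write $\fpr(x,\Omega)$ for the proportion of points of $\Omega$ that are fixed by $x$.

\begin{lemma}\label{affine}
Let $G$ be a transitive permutation group on $\Omega$, and $V$ an elementary abelian normal subgroup with orbits of length $n\geq2$. Let $\overline\Omega$ be the set of these orbits. There is a $G$-invariant probability distribution on the nonzero elements $\mu$ of the dual space $V^*$ such that, for all $x\in G$,
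$$\fpr(x,\Omega)\leq\frac1n\fpr(x,\overline\Omega)+\Big(1-\frac1n\Big)\Pr[\mu x=\mu].$$
\end{lemma}
\begin{proof}
All points of an orbit $\Delta\in\overline\Omega$ have the same stabilizer $V_\Delta$ in $V$. Its annihilator $U_\Delta\leq V^*$ has order $n$. If $x$ fixes a point of $\Delta$, then $x$ has as many fixed points in $\Delta$ as in $V/V_\Delta$, and hence as many as in the dual space $U_\Delta$. So we may choose $\Delta$ uniformly, and then choose $\mu$ uniformly in $U_\Delta\setminus\{0\}$.
\end{proof}

In the remaining two lemmas $G$ is a permutation group with a normal subgroup $T=\prod_{s\in\Sigma}S_s$ that is a direct product of nonabelian simple groups. The group $G$ acts on $\Sigma$ by the rule $S_s^x=S_{sx}$. For $I\subseteq\Sigma$ put $T_I=\prod_{s\in I}S_s$. If $\Delta$ is an orbit of $T$, let $\Lambda(\Delta)$ be the set of all $s$ such that $S_s$ acts nontrivially on $\Delta$. Being normal in $T$, such a factor has no fixed points in $\Delta$.

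\begin{lemma}\label{moved}
Suppose that $x\in G$ stabilizes $\Delta$ and moves $r\geq1$ elements of $\Lambda(\Delta)$. Then $\fpr(x,\Delta)\leq\min(3/4,\,6/r)$.
\end{lemma}
\begin{proof}
Taking alternate points on the cycles of $x$, we find $I\subseteq\Lambda(\Delta)$ with $|I|\geq r/3$ and $I\cap Ix=\emptyset$. Let $E=\mathbb C\Delta$ be the unitary permutation module. For $t\in T_I$ we have $t^{-1}xt=x(t^x)^{-1}t$. Therefore $\tr(x)=\tr(xM)$, where
$$M=\frac1{|T_I|}\sum_{t\in T_I}(t^x)^{-1}t .$$
Write $E$ as an orthogonal sum of irreducible $T_I\times T_{Ix}$-modules $E_1\otimes E_2$. By the Schur orthogonality relations, on each summand $M$ is either zero or $1/\dim E_1$ times a unitary operator. Hence
$$\fpr(x,\Delta)\leq\mathbb E_\theta\big[1/\theta(1)\big].$$
Here $\theta$ is a random irreducible character of $T_I$, chosen with probability proportional to the dimension of its homogeneous component in $E$.

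If $\theta$ is nontrivial on exactly $k$ simple factors, then $1/\theta(1)\leq2^{-k}$. The number $2^{-k}$ is the probability that $T_J\leq\ker\theta$ for a uniformly random subset $J$ of $I$. On the other hand, for fixed $J$ the probability that $T_J\leq\ker\theta$ is $1/n_J$, where $n_J$ is the common length of the orbits of $T_J$ on $\Delta$. No simple factor of $T_J$ fixes a point, so $T_J$ is faithful on each of these orbits. Comparing Sylow $2$-subgroups gives $n_J\geq|J|+1$. Consequently
$$\fpr(x,\Delta)\leq\mathbb E_J\Big[\frac1{|J|+1}\Big]=\frac{2-2^{-|I|}}{|I|+1}\leq\min\Big(\frac34,\frac6r\Big).\qedhere$$
\end{proof}

We need the following theorem of Praeger \cite{Pr}: \emph{a nontrivial Sylow subgroup of a transitive permutation group fixes at most half of the points.}

\begin{lemma}\label{sylow}
Let $s\in\Lambda(\Delta)$, and let $P_s$ be a nontrivial Sylow subgroup of $S_s$. Let $y$ be a random element of $T$ whose component $y_s$ in $S_s$ is uniformly distributed on $P_s$. Then $\mathbb E[\fpr(y,\Delta)]\leq3/4$.
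\end{lemma}
\begin{proof}
Choose $\omega\in\Delta$ and let $K$ be its stabilizer in $S_s$, so that $K\neq S_s$.

Suppose first that $K\neq1$. Then $N=N_{S_s}(K)$ is a proper subgroup of $S_s$. It contains the projection of $T_\omega$, because $T_\omega$ normalizes $K$. Thus $\Delta$ maps $T$-equivariantly onto the coset space $X$ of $N$ in $S_s$, and $\fpr(y,\Delta)\leq\fpr(y_s,X)$. The mean of $\fpr(y_s,X)$ is the number of orbits of $P_s$ on $X$ divided by $|X|$. By Praeger's theorem this is at most $3/4$.

Suppose now that $K=1$, so that $S_s$ is semiregular on $\Delta$. If $y$ fixes both $\alpha$ and $\alpha t$, where $t\in S_s$, then $tyt^{-1}y^{-1}\in S_s$ fixes $\alpha$. Hence $t$ commutes with $y_s$. It follows that $\fpr(y,\Delta)\leq1/2$ whenever $y_s\neq1$, and this happens with probability at least $1/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theorem \ref{wreaththm}}\label{wreathsec}

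Fix a nontrivial word $w=y_1\cdots y_\ell$ in the variables $x_1,\dots,x_k$, where each $y_i$ is a variable or the inverse of a variable. For $0\leq a<b\leq\ell$ put $w_{ab}=y_{a+1}\cdots y_b$.

Let $g=(g_1,\dots,g_k)$ be a tuple of permutations of a set $\Omega$. We regard each pair $(\omega,t)$, with $\omega\in\Omega$ and $1\leq t\leq k$, as an \emph{edge} from $\omega$ to $\omega g_t$. The \emph{path} of $w$ from $\omega_0$ visits the points $\omega_i=\omega_{i-1}y_i(g)$. Its $i$th step uses the edge
$$e_i=(\omega_{i-1},t)\ \text{ if } y_i=x_t,\qquad e_i=(\omega_i,t)\ \text{ if }y_i=x_t^{-1}.$$
The path is \emph{closed} if $\omega_0=\omega_\ell$. It is \emph{degenerate} if it is closed and no edge is used exactly once. The same definitions apply to any word. A pair $(a,b)$ is called closed, or degenerate, if the path of $w_{ab}$ from $\omega_a$ has that property. The \emph{length} of the pair is $b-a$.

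The following lemma is the key to both theorems.

\begin{lemma}\label{count}
Fix $g$ and $\omega_0$. For real $L>0$ let $Y(L)$ be the number of closed pairs of length at most $L$, and $Y_0(L)$ the number of degenerate pairs of length at most $L$. Then
$$Y_0(L)\leq37\,Y(3L/4).$$
\end{lemma}
\begin{proof}
Put $r=3L/4$. Call an index $i$ \emph{marked} if $e_i=e_j$ for some $j$ with $0<|i-j|\leq r$.

Suppose that $e_i=e_j$, where $0<j-i\leq r$. If $y_j=y_i$, then $(i,j)$ is a closed pair. If $y_j=y_i^{-1}$, then $j-1>i$ because $w$ is reduced, and $(i,j-1)$ is a closed pair. No closed pair $(i,c)$ arises in both ways, since otherwise $y_{c+1}=y_c^{-1}$. Hence there are at most $Y(r)$ such pairs $(i,j)$, and at most $2Y(r)$ marked indices.

Let $(a,b)$ be a degenerate pair of length $n\leq L$. Every edge $e_i$ with $a<i\leq b$ is repeated within this range. So $i$ is marked whenever $\max(i-a-1,\,b-i)\leq3n/4$. This condition excludes fewer than $n/4$ indices at either end. Thus at least half of the integers in $(a,b]$ are marked.

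Let $J$ be the union of the intervals $(a,b]$ over all degenerate pairs of length at most $L$. In a minimal subfamily with union $J$, no integer belongs to more than two intervals. Therefore $|J|$ is at most four times the number of marked indices, that is, $|J|\leq8Y(r)$. Let $A$ be the set of endpoints of all degenerate pairs of length at most $L$. If $c\in A$, then $c$ or $c+1$ lies in $J$. Hence
$$|A|\leq16\,Y(r).$$

Now split the non-negative integers into consecutive blocks of $\lfloor r\rfloor+1$ elements. Two integers in the same block differ by at most $r$. Two integers that differ by at most $L$ lie in blocks whose numbers differ by at most $2$. For $\alpha\in\Omega$ let $n_{\alpha,i}$ be the number of elements $c\in A$ in the $i$th block such that $\omega_c=\alpha$. Degenerate pairs are closed, so
\begin{align*}
Y_0(L)&\leq\sum_{\alpha,i}\Big(\binom{n_{\alpha,i}}2+n_{\alpha,i}n_{\alpha,i+1}+n_{\alpha,i}n_{\alpha,i+2}\Big)\\
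&\leq\sum_{\alpha,i}\Big(\binom{n_{\alpha,i}}2+2n_{\alpha,i}^2\Big)
=\sum_{\alpha,i}\Big(5\binom{n_{\alpha,i}}2+2n_{\alpha,i}\Big).
\end{align*}
The last sum is at most $5Y(r)+2|A|\leq37\,Y(r)$.
\end{proof}

Let a group $H$ act on a finite set $\Omega$. Choose $g\in H^k$ and $\omega_0\in\Omega$ uniformly and independently. For a word $u$ let $F(u,\Omega)$ be the probability that the path of $u$ from $\omega_0$ is closed, and $F_0(u,\Omega)$ the probability that it is degenerate. Thus $F(u,\Omega)$ is the mean of $\fpr(u(g),\Omega)$. Define
$$\Psi(\Omega)=\sum_{0\leq a<b\leq\ell}\frac{F(w_{ab},\Omega)}{(b-a)^{30}},\qquad
\Psi_0(\Omega)=\sum_{0\leq a<b\leq\ell}\frac{F_0(w_{ab},\Omega)}{(b-a)^{30}}.$$
It is immediate that
\begin{equation}\label{trivial}
\Psi(\Omega)\leq2\ell\qquad\text{and}\qquad F(w,\Omega)\leq\ell^{30}\,\Psi(\Omega).
\end{equation}

\begin{lemma}\label{weight}
We have $\Psi_0(\Omega)\leq\Psi(\Omega)/100$.
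\end{lemma}
\begin{proof}
For every $g$ and $a$ the point $\omega_a$ is uniformly distributed. So $F(w_{ab},\Omega)$ and $F_0(w_{ab},\Omega)$ are the probabilities that the pair $(a,b)$ is closed and degenerate, respectively. Since $n^{-30}=30\int_n^\infty L^{-31}dL$, Lemma \ref{count} gives
\begin{align*}
\Psi_0(\Omega)=30\int_0^\infty\mathbb E[Y_0(L)]\frac{dL}{L^{31}}
&\leq37\cdot30\int_0^\infty\mathbb E[Y(3L/4)]\frac{dL}{L^{31}}\\
&=37\,(3/4)^{30}\,\Psi(\Omega).
\end{align*}
It remains to note that $37(3/4)^{30}<1/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreaththm}]
For $1\leq j\leq n$ let $A_j$ be transitive on a set $X_j$ with $|X_j|\geq2$. Let $W_0$ be the trivial group on a one-point set $\Omega_0$, and let $W_j=A_j\wr W_{j-1}$ act on $\Omega_j=X_j\times\Omega_{j-1}$. Take $H=W=W_n$.

Condition on the image of $g$ in $W_{j-1}^k$. The image of $g$ in $W_j^k$ is then described by labelling the edges of $\Omega_{j-1}$ with independent uniform elements of $A_j$. A closed path in $\Omega_{j-1}$ acts on the fibre over its initial point by a product of the labels of its edges and their inverses. If some edge is used exactly once, this product is uniform in $A_j$. It then fixes a given point of $X_j$ with probability at most $1/2$. Hence, for every word $u$,
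$$F(u,\Omega_j)\leq\tfrac12F(u,\Omega_{j-1})+\tfrac12F_0(u,\Omega_{j-1}).$$
By Lemma \ref{weight} we obtain $\Psi(\Omega_j)\leq0.505\,\Psi(\Omega_{j-1})$.

Suppose that $w$ is a law of $W$. Then $\ell\geq2$, and (\ref{trivial}) yields
$$1=F(w,\Omega_n)\leq2\ell^{31}(0.505)^n\leq\ell^{32}\,2^{-32n/33}.$$
Therefore $\ell\geq2^{n/33}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theorem \ref{mainthm}}

We keep the word $w$ and the notation of Section \ref{wreathsec}. From now on, for a $G$-set $\Omega$, the numbers $F$, $F_0$, $\Psi$ and $\Psi_0$ are computed with $H=P$, a Sylow $p$-subgroup of $G$. They depend only on the permutation group that $G$ induces on $\Omega$. The non-$p$-soluble length of this group is denoted by $d(\Omega)$.

In the next two lemmas $G$ is a nontrivial critical group with $R_p(G)=1$, acting faithfully and transitively on $\Omega$. Its socle $T=\prod_{s\in\Sigma}S_s$ is a minimal normal subgroup by Lemma \ref{critical}. So $G$ is transitive on $\Sigma$. The groups $P_s=P\cap S_s$ are nontrivial Sylow $p$-subgroups of the $S_s$, and they are permuted by $P$.

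For $h\in(P\cap T)^k$ and $g\in P^k$ we write $hg$ for the componentwise product. The tuples $g$ and $hg$ act in the same way on $\Sigma$ and on the set of orbits of $T$.

\begin{lemma}\label{perturb}
Let $u$ be a word, $g\in P^k$, and $\Delta$ an orbit of $T$ stabilized by $u(g)$. Suppose that, for some $s\in\Lambda(\Delta)$, the path of $u$ from $s$ in $\Sigma$ uses some edge exactly once. Then the mean of $\fpr(u(hg),\Delta)$ over $h\in(P\cap T)^k$ is at most $7/8$.
\end{lemma}
\begin{proof}
Let $(s',t)$ be such an edge. For $b\in P_{s'}$ let $g[b]$ be obtained from $g$ by replacing $g_t$ with $bg_t$. The hypotheses hold for every tuple $hg$ in place of $g$, with the same edge. So it suffices to bound the mean $q$ of $\fpr(u(g[b]),\Delta)$ over $b\in P_{s'}$.

We have $u(g[b])=z(b)u(g)$, where
$$z(b)=\prod_iv_ib^{\varepsilon_i}v_i^{-1}.$$
The product runs over the occurrences $x_t^{\varepsilon_i}$ of $x_t^{\pm1}$ in $u$, taken in order. The element $v_i\in P$ is the value at $g$ of the initial segment of $u$ that precedes this letter if $\varepsilon_i=1$, and that ends with it if $\varepsilon_i=-1$. The $i$th factor belongs to the simple factor indexed by $s'v_i^{-1}$. This index is $s$ precisely when the corresponding step of the path from $s$ uses the edge $(s',t)$. That happens for exactly one $i$, so the component of $z(b)$ in $S_s$ is uniformly distributed on $P_s$.

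Choose $b$ and $b'$ independently and put $y=z(b)z(b')^{-1}$. Then $y_s$ is also uniform on $P_s$. A point fixed by both $u(g[b])$ and $u(g[b'])$ is fixed by $y$. By the Cauchy--Schwarz inequality and Lemma \ref{sylow},
$$q^2\leq\mathbb E[\fpr(y,\Delta)]\leq3/4 .$$
Hence $q\leq7/8$.
\end{proof}

The sets $\Lambda(\Delta)$, where $\Delta$ ranges over the orbits of $T$, are nonempty and are permuted transitively by $G$. Let $\Gamma$ be the $G$-set that they form, and let $c$ be their common size.

\begin{lemma}\label{step}
The following inequalities hold:
\begin{align*}
\Psi(\Omega)&\leq\tfrac78\Psi(\Gamma)+\tfrac1{100}\Psi(\Sigma),\\
\Psi(\Omega)&\leq\tfrac{96}c\Psi(\Gamma)+\big(\tfrac{14}{15}+\tfrac1{100}\big)\Psi(\Sigma).
\end{align*}
\end{lemma}
\begin{proof}
Let $u$ be one of the words $w_{ab}$. For $g\in P^k$ and an orbit $\Delta$ of $T$ we define four numbers:
\begin{itemize}
\item $\varphi$ is the mean, over $h\in(P\cap T)^k$, of the proportion of points of $\Delta$ fixed by $u(hg)$;
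\item $\iota$ is $1$ if $u(g)$ stabilizes the set $\Lambda(\Delta)$, and $0$ otherwise;
\item $f$ is the proportion of elements of $\Lambda(\Delta)$ fixed by $u(g)$;
\item $f_0$ is the proportion of elements of $\Lambda(\Delta)$ from which the path of $u$ is degenerate.
\end{itemize}
If $\Delta$ is uniformly random, then a uniformly random element of $\Lambda(\Delta)$ is uniform in $\Sigma$. So the means of $\varphi,\iota,f,f_0$ over $g$ and $\Delta$ are, respectively,
$$F(u,\Omega),\qquad F(u,\Gamma),\qquad F(u,\Sigma),\qquad F_0(u,\Sigma).$$

We claim that
\begin{equation}\label{pointwise}
\varphi\leq\tfrac78\iota+f_0\qquad\text{and}\qquad\varphi\leq\tfrac{96}c\iota+\tfrac{14}{15}f+f_0 .
\end{equation}
Both inequalities are obvious if $f_0=1$. They are also obvious if $u(g)$ does not stabilize $\Delta$, for then $\varphi=0$. So assume that $f_0<1$ and that $u(g)$ stabilizes $\Delta$. Then $\iota=1$.

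If $f<1$, Lemma \ref{moved} gives $\varphi\leq3/4$. If $f=1$, then the path from some $s\in\Lambda(\Delta)$ is closed but not degenerate, and Lemma \ref{perturb} gives $\varphi\leq7/8$. This proves the first inequality. It also proves the second when $f\geq15/16$. If $f<15/16$, then more than $c/16$ elements of $\Lambda(\Delta)$ are moved, and $\varphi\leq96/c$ by Lemma \ref{moved}. The claim follows.

Now take means in (\ref{pointwise}), multiply by $(b-a)^{-30}$ and sum over all pairs $(a,b)$. The term $\Psi_0(\Sigma)$ that appears is at most $\Psi(\Sigma)/100$ by Lemma \ref{weight}.
\end{proof}

\begin{proposition}\label{decay}
If a critical group $G$ acts transitively on $\Omega$, then
$$\Psi(\Omega)\leq2\ell\cdot2^{-d(\Omega)/100}.$$
\end{proposition}
\begin{proof}
By Lemma \ref{critical} we may assume that the action is faithful. Put $d=d(\Omega)$ and $B_d=2\ell\cdot2^{-d/100}$. We argue by induction on $d$ and, for fixed $d$, on $|\Omega|$. The case $d=0$ is contained in (\ref{trivial}). Let $d\geq1$ and put $R=R_p(G)$.

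\smallskip
\emph{Case 1: $R=1$.} Using only the induction hypothesis for smaller values of $d$, we prove the stronger inequality
\begin{equation}\label{strong}
\Psi(\Omega)\leq0.98\,B_d .
\end{equation}
By Lemma \ref{socle} we have $d(\Sigma)=d-1$. The members of $\Gamma$ cover $\Sigma$. So the kernel of the action on $\Gamma$ has orbits of length at most $c$ on $\Sigma$. Lemma \ref{degree} gives
$$d-1-\log_2c\leq d(\Gamma)\leq d-1.$$
By induction $\Psi(\Sigma)\leq B_{d-1}$ and $\Psi(\Gamma)\leq c^{1/100}B_{d-1}$.

If $c\leq2^{13}$, the first inequality of Lemma \ref{step} gives
$$\Psi(\Omega)\leq\big(\tfrac78\cdot2^{0.13}+\tfrac1{100}\big)B_{d-1}\leq0.97\,B_{d-1}.$$
If $c>2^{13}$, the second one gives
$$\Psi(\Omega)\leq\big(96\cdot2^{-12.87}+\tfrac{14}{15}+\tfrac1{100}\big)B_{d-1}\leq0.97\,B_{d-1}.$$
Since $0.97\cdot2^{1/100}<0.98$, we obtain (\ref{strong}).

\smallskip
\emph{Case 2: $R\neq1$.} By Lemma \ref{critical} the group $R=\Phi(G)$ is nilpotent. Choose a minimal normal subgroup $V$ of $G$ contained in $R$. It is elementary abelian and central in $R$. Let $\overline\Omega$ be the set of orbits of $V$, and let $n\geq2$ be their length. Clearly $\Psi(\Omega)\leq\Psi(\overline\Omega)$. If $d(\overline\Omega)=d$, we are done by induction on $|\Omega|$.

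So assume that $d(\overline\Omega)<d$. The kernel $K$ of the action on $\overline\Omega$ is then not contained in $R$. Hence $KR\geq T$, where $T/R$ is the unique minimal normal subgroup of $G/R$.

We claim that $C=C_G(V)$ is equal to $R$. On each orbit of $V$ the group $K\cap C$ centralizes a transitive abelian group. Therefore $K\cap C$ is abelian, and so $K\cap C\leq R$. If $C>R$, then $C\geq T$, and
$$T=(K\cap T)R\leq(K\cap C)R=R.$$
This contradiction proves the claim.

Since $V^*$ is irreducible, it follows that $G/R$ acts faithfully on every orbit $\Theta$ of nonzero elements of $V^*$. Case 1 applies to these orbits and gives $\Psi(\Theta)\leq0.98\,B_d$. Also $d(\overline\Omega)\geq d-\log_2n$ by Lemma \ref{degree}, so by induction $\Psi(\overline\Omega)\leq n^{1/100}B_d$.

The distribution in Lemma \ref{affine} is a convex combination of uniform distributions on such orbits $\Theta$. Applying that lemma to the elements $w_{ab}(g)$ we obtain
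$$\Psi(\Omega)\leq\Big(\frac{n^{1/100}}n+0.98\Big(1-\frac1n\Big)\Big)B_d .$$
As $n^{1/100}\leq1+(n-1)/100$, the right-hand side is at most $B_d$.
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $w$ be a law of length $\ell$ in the Sylow $p$-subgroups of $G$. If $\ell=1$, these subgroups are trivial and $\lambda_p(G)=0$. Let $\ell\geq2$.

Choose a subgroup $G_0$ of least order such that $d=\lambda_p(G_0)\geq\lambda_p(G)$. Then $G_0$ is critical, and its Sylow $p$-subgroups satisfy $w$. Let $G_0$ act regularly on $\Omega$. By (\ref{trivial}) and Proposition \ref{decay},
$$1=F(w,\Omega)\leq2\ell^{31}\,2^{-d/100}\leq\ell^{32}\,2^{-d/100}.$$
Hence $\lambda_p(G)\leq d\leq3200\log_2\ell$.
\end{proof}

We finish with the application to coverings. The argument concerning $w(G)$ is adapted from \cite{AS}.

\begin{proof}[Proof of Corollary \ref{covercor}]
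Let the cyclic subgroups $C_1,\dots,C_m$ cover the $w$-values. After shrinking them, we may assume that each is generated by $w$-values. Thus $W=w(G)=\langle C_1,\dots,C_m\rangle$ has $m$ generators.

Each $C_i$ has at most one subgroup of a given order. So a cyclic subgroup generated by a $w$-value has at most $m$ conjugates. Let $K$ be the intersection of all subgroups of index at most $m$ in $W$. The number of these subgroups is $m$-bounded \cite[Theorem 7.2.9]{Hall}. Hence so are the index $t=|W:K|$ and the number of generators of $K$. The group $K$ normalizes each $C_i$, and therefore $K'\leq Z(W)$.

We now work modulo $K'$. Let $x\in K$ and $y\in C_i$. The commutator $[x,y]$ lies in $K\cap C_i$, so it commutes with both $x$ and $y$. Since $y^t\in K$, we get $[x^t,y]=[x,y^t]=1$. Thus the $t$th powers of elements of $K$ are central in $W/K'$.

It follows that the second centre of $W$ has $m$-bounded index. By Baer's theorem \cite[Corollary 2, p.~113]{Robinson}, the subgroup $\Delta=\gamma_3(W)$ has $m$-bounded order. It is normal in $G$, and $W/\Delta$ is nilpotent. Therefore $\lambda(G/\Delta)=\lambda(G/W)$. Since $w$ is a law of $G/W$, the result follows from Theorem \ref{mainthm}.
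\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{00}

\bibitem{Ab} M. Ab\'ert, Group laws and free subgroups in topological groups, \textit{Bull. London Math. Soc.} \textbf{37} (2005), 525--534.

\bibitem{AV} M. Ab\'ert, B. Vir\'ag, Dimension and randomness in groups acting on rooted trees, \textit{J. Amer. Math. Soc.} \textbf{18} (2005), 157--192.

\bibitem{AS} C. Acciarri, P. Shumyatsky, On finite groups in which coprime commutators are covered by few cyclic subgroups, arXiv:1311.6148.

\bibitem{CN} G. Cutolo, C. Nicotera, Verbal sets and cyclic coverings, \textit{J. Algebra} \textbf{324} (2010), 1616--1624.

\bibitem{FS} G.\,A. Fern\'andez-Alcober, P. Shumyatsky, On groups in which commutators are covered by finitely many cyclic subgroups, \textit{J. Algebra} \textbf{319} (2008), 4844--4851.

\bibitem{FLP1} F. Fumagalli, F. Leinen, O. Puglisi, A reduction theorem for nonsolvable finite groups, \textit{Israel J. Math.} \textbf{232} (2019), 231--260.

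\bibitem{FLP2} F. Fumagalli, F. Leinen, O. Puglisi, An upper bound for the nonsolvable length of a finite group in terms of its shortest law, arXiv:2101.09119.

\bibitem{FLP3} F. Fumagalli, F. Leinen, O. Puglisi, Fitting height and lengths of laws in finite solvable groups, arXiv:2304.04466.

\bibitem{Hall} M. Hall, Jr., \textit{The Theory of Groups}, Macmillan, New York, 1959.

\bibitem{KS} E.\,I. Khukhro, P. Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, \textit{Israel J. Math.} \textbf{207} (2015), 507--525.

\bibitem{Pr} C.\,E. Praeger, On the Sylow subgroups of transitive permutation groups, \textit{Math. Z.} \textbf{134} (1973), 179--180.

\bibitem{Robinson} D.\,J.\,S. Robinson, \textit{Finiteness Conditions and Generalized Soluble Groups}, Part 1, Springer-Verlag, 1972.

\end{thebibliography}
\end{document}
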